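\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{Aimed vs Random: A Counterexample and a Short Repair\\
for ICA with nearly Linear Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Vempala and Xiao (2015) states that Recursive Fourier PCA solves ICA in polynomial time from a nearly linear number of samples. We show that the theorem is false as stated, already for the uniform distribution on the hypercube. We then give a short proof of its sample and accuracy bounds, under the same hypotheses, for a nonrecursive algorithm that aims one short frequency at each column. In general this algorithm takes exponential time. It can be made to run in polynomial time, within the stated sample bound, when the target error is slightly below $n^{-1/2}$.
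\end{abstract}

\section{Introduction}

Spectral algorithms for unsupervised learning read hidden parameters off the eigenvectors of an estimated matrix. Their sample complexity depends on two quantities: the eigenvalue gaps of that matrix and the error in estimating it. A choice that improves the first can ruin the second.

We study this tradeoff for Independent Component Analysis (ICA). One observes independent copies of $x=As$, where $A\in\R^{n\times n}$ is nonsingular and $s$ has independent coordinates. The goal is to find the columns $A^{(j)}$ up to order and sign. We work under the hypotheses of \citet{VX}: for every $j$,
\begin{equation}\label{eq:model}
\E s_j=0,\qquad \E s_j^2=1,\qquad |\kappa_j|\ge\Delta,\qquad \E|s_j|^5\le M,\qquad \|s\|\le K\sqrt n\ \text{ a.s.},
\end{equation}
where $\kappa_j=\E s_j^4-3$. Their Theorem 1 asserts the following. Suppose that $\eps<\Delta^3/(10^8M^2\log^3n)$, and run their algorithm Recursive FPCA with $\sigma=\Delta/(1000M^2\log^{3/2}n)$ on
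\begin{equation}\label{eq:claimed}
O\!\left(n\cdot\frac{K^2M^4\log^7n}{\Delta^6\eps^2}\right)
\end{equation}
samples. Then, in the time of $\tilde O(n)$ SVDs of $n\times n$ matrices and with high probability, it returns $b_1,\dots,b_n$ such that, for a suitable order and signs $\xi_j$,
\begin{equation}\label{eq:goal}
\|A^{(j)}-\xi_jb_j\|\le\eps\|A\|\qquad\text{for all } j.
\end{equation}

We do not give a simpler proof of this assertion, because it is false. We give a counterexample, and then a short proof that a different algorithm attains \eqref{eq:goal} within the bound \eqref{eq:claimed} over the whole parameter range. We do not recover the asserted running time. The algorithm takes exponential time in general, and polynomial time when $\eps\le1/(K\sqrt n\log n)$.

\subsection{Related work}

Finite-sample guarantees for ICA go back to \citet{FJK}. \citet{Yeredor} proposed diagonalizing the Hessian of the log characteristic function, and \citet{GVX} analyzed this method, Fourier PCA, with polynomially many samples. \citet{VX} added recursion on the largest eigenvalue gap. We keep their use of the real part of the Hessian, and their principle of trusting only a large gap. We know of no earlier refutation of their theorem.

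The closest positive results are those of \citet{AY}. For sources with bounded moments of some order above $8$, they show that $\Theta(n/\eps^2)$ samples are necessary and sufficient, and that roughly $n^2+n/\eps^2$ suffice in polynomial time. They also give a nearly quadratic lower bound for estimators that are polynomials of logarithmic degree. So the dependence on $n$ in our positive result is not new. We obtain it under \eqref{eq:model}, with the dependence on $K,M,\Delta$ asserted in \eqref{eq:claimed}.

Our subroutines also have precedents. \textbf{Fit} is the estimator of Auddy and Yuan, with truncation in place of Catoni's mean estimator. \textbf{Contract} uses the eigenmatrices of the cumulant tensor \citep{Cardoso} and Gaussian contraction after a low-rank projection \citep{MSS,SS,AY}. It estimates the cumulant from complex combinations of independent copies, in the manner of \citet{Good}. Finally, \citet{Bi} isolate one source at a time with a targeted matrix in a different model, where Gaussian sources are observed in several environments.

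\subsection{Our technique and results}

Throughout, $n\ge3$, and ``with high probability'' means with probability $1-O(n^{-2})$. The first result is the counterexample.

\begin{theorem}\label{thm:false}
Let $A=I$ and let $s$ be uniform on $\{-1,1\}^n$, so that \eqref{eq:model} holds with $K=M=1$ and $\Delta=2$. Run Recursive FPCA on $N\le n^{100}$ samples with any $\sigma\ge n^{-1/2}\log^2n$. Let it select its first frequency, by any rule, from at most $n^2$ draws. For large $n$, with high probability, either the sample covariance is singular and the algorithm cannot start, or one of its output vectors $b$ satisfies $\|b\|_\infty\le n^{-0.4}$.
\end{theorem}

Such a vector is at distance at least $1-n^{-0.4}$ from every $\pm A^{(j)}$. For this model the assertion above prescribes $\sigma=1/(500\log^{3/2}n)$ and allows $\tilde O(n)$ draws. With $\eps=10^{-8}/\log^3n$ it allows $O(n\log^{13}n)$ samples. Theorem~\ref{thm:false} therefore contradicts it, whatever the hidden constants.

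The second result is the repair.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model} and let $0<\eps\le1$. In each of the following cases, \textbf{Aimed FPCA} returns vectors satisfying \eqref{eq:goal} with high probability.
\begin{enumerate}
\item[(a)] With the subroutine \textbf{Fit}, it takes exponential time and the number of samples is
\[
O\!\left(n\cdot\frac{K^2M^4\log n}{\Delta^6\eps^2}\right).
\]
\item[(b)] If $\eps\le1/(K\sqrt n\log n)$, then with the subroutine \textbf{Contract} it uses $O(\log n)$ times as many samples, and its running time is polynomial in the size of the sample. It diagonalizes $O(n\log n)$ matrices of order $n$ and one of order $n(n+1)/2$.
\end{enumerate}
\end{theorem}

For fixed $K,M,\Delta$, part (b) gives every accuracy $\eps$ in polynomial time from $\tilde O(n^2+n/\eps^2)$ samples.

Both theorems come down to the length of the frequency. A random frequency must have length about $\sqrt n$ to open a large gap, and at that length the characteristic function is too small to estimate. A frequency pointing roughly at a column opens a large gap at constant length, and a single eigendecomposition then gives that column. Rough directions are cheap in samples. Thus the proof of part (a) needs no theorem on spacings, no recursion and no recurrence for accumulated errors.

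\section{Outline of approach}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|Z\|_{L_p}=(\E\|Z\|^p)^{1/p}$, and $\hE$ for an average over a batch of $N$ samples. The unnumbered letters $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Fourier PCA}

Let $y=Ws$, where $W$ has columns $w_j$. Put $\phi(u)=\E e^{iu^Ty}$, $\phi_j(r)=\E e^{irs_j}$ and $\psi_j=\log\phi_j$. The Hessian of $\log\phi$ is
\begin{equation}\label{eq:hessian}
\Sigma_u=\mu_u\mu_u^T-\frac{\E[yy^Te^{iu^Ty}]}{\phi(u)},\qquad\text{where}\quad \mu_u=\frac{\E[ye^{iu^Ty}]}{\phi(u)} .
\end{equation}
Replacing $\E$ by $\hE$ throughout defines the reweighted covariance $\hat\Sigma_u$. By independence, $\log\phi(u)=\sum_j\psi_j(w_j^Tu)$. Differentiating twice gives Yeredor's identity
\begin{equation}\label{eq:diag}
\Sigma_u=\sum_j\psi_j''(w_j^Tu)\,w_jw_j^T .
\end{equation}

\begin{lemma}\label{lem:taylor}
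For $|r|\le1$ we have $|\psi_j''(r)|\le C$ and $|1+\re\psi_j''(r)-\kappa_jr^2/2|\le CM|r|^3$.
\end{lemma}
\begin{proof}
We have $|\phi_j(r)-1|\le r^2/2\le1/2$ and $|\phi_j^{(k)}|\le\E|s_j|^k$. The derivative $\psi_j^{(k)}$ is a fixed linear combination of products $\prod_l(\phi_j^{(k_l)}/\phi_j)$ with $\sum_lk_l=k$. Hence $|\psi_j^{(k)}(r)|\le C\,\E|s_j|^k$ for $1\le k\le5$. Taylor's theorem now gives $\psi_j''(r)=-1-ir\,\E s_j^3+\kappa_jr^2/2+O(M|r|^3)$.
\end{proof}

\subsection{Random and aimed frequencies}\label{sec:random}

The first call of Recursive FPCA sets $B^2$ to the sample covariance and $y=B^{-1}x$. It draws $u\sim\mathcal N(0,\sigma^2I)$ and forms $\hat\Sigma_u$ for the points $y$, using the phases $e^{iu^Tx}$. It then divides the eigenvectors of $\re\hat\Sigma_u$ at the largest eigenvalue gap, redrawing $u$ if that gap is small. A side consisting of one vector is output, and a larger side is treated recursively.\footnote{The printed algorithm divides by the sample size once more after normalizing the weights. We read this as a misprint, since the accompanying text identifies the matrix with the Hessian \eqref{eq:hessian}. Our proof also covers the natural variants that use the phases $e^{iu^Ty}$ or multiply the output by $B$.}

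Section 4.2 of \citet{VX} estimates the three expectations in \eqref{eq:hessian} to small additive error and infers the same accuracy for $\Sigma_u$. This overlooks the division by $\phi(u)$. For the hypercube, $\phi(u)=\prod_j\cos u_j$, so for $\sigma\le1$,
\[
\E_u\,\phi(u)^2=\Big(\frac{1+e^{-2\sigma^2}}2\Big)^n\le e^{-\sigma^2n/2}.
\]
For the prescribed $\sigma$ this is eventually smaller than any power of $1/n$. Theorem~\ref{thm:false} shows that the algorithm itself fails, and not only its analysis.

We use $u=tv$ instead, with $t$ small and $v$ a unit vector. For $W$ close to an orthogonal matrix with columns $q_k$, we then have $|\phi(u)|\ge1/2$. By \eqref{eq:diag} and Lemma~\ref{lem:taylor}, the eigenvalues of $(2/t^2)(I+\re\Sigma_u)$ are close to the numbers $\kappa_k(q_k^Tv)^2$. We say that $v$ is \emph{aimed at $j$} if
\begin{equation}\label{eq:aimed}
|\kappa_j|(q_j^Tv)^2\ge\Delta/2\qquad\text{and}\qquad|\kappa_k|(q_k^Tv)^2\le\Delta/10\quad\text{for all }k\ne j .
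\end{equation}
Such a direction isolates the $j$th eigenvalue. Note that the condition does not involve $\eps$.

\section{Aimed Fourier PCA}

The parameters are
\begin{equation}\label{eq:param}
m=M^{2/3},\qquad t=\frac{c_1\Delta}{M},\qquad \eta=\frac{c_2\eps\Delta^3}{M^2},\qquad N=\left\lceil\frac{C_0K^2n\log n}{\eta^2}\right\rceil .
\end{equation}
The numbered constants are absolute. We first take $c_1$ small and $C_1,C_2$ large, then $c_2$ small, and finally $C_0$ large.

\alg{\textbf{Aimed FPCA}
\begin{enumerate}
\item (Isotropy) From one batch compute $B=(\hE xx^T)^{1/2}$. Replace each later sample $x$ by $y=B^{-1}x$.
\item (Directions) Obtain a list $\cL$ of unit vectors from \textbf{Fit} or \textbf{Contract}.
\item (Reweighted covariance) From one new batch, compute $H_v=(2/t^2)(I+\re\hat\Sigma_{tv})$ for every $v\in\cL$.
\item (Eigenvalue gap) For each $H_v$, keep the unit eigenvectors whose eigenvalue is at distance at least $\Delta/4$ from the other $n-1$ eigenvalues.
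\item (Output) Take a maximal set of kept vectors whose pairwise inner products are less than $1/2$ in absolute value. Return their images under $B$.
\end{enumerate}}

The simpler subroutine is a search. The polynomial-time one, \textbf{Contract}, is given in the appendix.

\alg{\textbf{Fit}
\begin{enumerate}
\item (Truncated moments) Let $\cV$ be a $1/8$-net of the unit sphere with $|\cV|\le17^n$, and let $R=C_1M/\Delta$. From a new batch compute $f(v)=\hE\min\{(v^Ty)^4,R^4\}-3$ for $v\in\cV$.
\item (Search) Return an orthonormal basis $v_1,\dots,v_n$ for which there are weights $\lambda_k$ with $\Delta\le|\lambda_k|\le2m$ and
\[
\Big|f(v)-\sum_k\lambda_k(v_k^Tv)^4\Big|\le\Delta/500\qquad\text{for all }v\in\cV .
\]
\end{enumerate}}

\section{Analysis}

We establish three things. The last two do not depend on the first.
\begin{enumerate}
\item At a long random frequency, the largest gap comes from sampling noise.
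\item The list $\cL$ contains a direction aimed at each column.
\item An aimed direction yields its column in one eigendecomposition.
\end{enumerate}
We will use three general facts.

\begin{fact}[{\citealp[Theorem A.1]{CGT}}]\label{fact:matrix}
Let $Z_1,\dots,Z_N$ be independent complex $d\times d$ matrices with $Z_a^T=Z_a$. For $p\ge2$ and $r=p+\log d$,
\[
\Big\|\sum_a(Z_a-\E Z_a)\Big\|_{L_p}\le C\sqrt r\,\Big\|\sum_a\E Z_aZ_a^*\Big\|^{1/2}+Cr\,\Big\|\max_a\|Z_a\|\Big\|_{L_p}.
\]
\end{fact}

The cited theorem concerns real, symmetrically distributed summands. The form above follows by symmetrizing and treating real and imaginary parts separately, since $(\re Z)^2+(\im Z)^2=\re(ZZ^*)$. We mostly apply it to $Z=\theta hh^T$, where $\theta$ is a random scalar with $|\theta|\le1$, and $h$ is a random vector of dimension at most $n^2$ with $\|h\|^2\le L$ and $\|\E hh^*\|\le V$. Markov's inequality with $p=10\log n$ gives, with probability at least $1-n^{-10}$,
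\begin{equation}\label{eq:cov}
\|\hE Z-\E Z\|\le C\sqrt{LV\log n/N}+CL\log n/N .
\end{equation}

\begin{fact}[\citealp{Burkholder}]\label{fact:mart}
For $p\ge2$, martingale differences $D_k$ satisfy $\|\sum_kD_k\|_{L_p}^2\le C_p\sum_k\|D_k\|_{L_p}^2$, where $C_p$ depends only on $p$.
\end{fact}

In particular, independent centered complex variables with $\|\zeta_j\|_{L_p}\le L$ satisfy
\begin{equation}\label{eq:chaos}
\Big\|\sum_jv_j\zeta_j\Big\|_{L_p}\le C_pL\|v\|,\qquad
\Big\|\sum_{j\ne k}X_{jk}\zeta_j\zeta_k\Big\|_{L_p}\le C_pL^2\|X\|_F .
\end{equation}
For the second bound, group the terms by their larger index and use the first bound within each group. The same argument allows $\bar\zeta_j\zeta_k$ in place of $\zeta_j\zeta_k$.

\begin{fact}[Weyl; \citealp{DK}]\label{fact:pert}
Let $H$ be real symmetric and $\|H-\sum_kh_kq_kq_k^T\|\le\delta$, where the $h_k$ are real and the $q_k$ form an orthonormal basis. The eigenvalues of $H$ can be numbered so that $|\lambda_k-h_k|\le\delta$. If $\lambda_j$ is at distance at least $\gamma$ from the others, its unit eigenvector is within $3\delta/\gamma$ of $\pm q_j$.
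\end{fact}

Indeed, $\|(H-\lambda_jI)q_j\|\le2\delta$, so the part of $q_j$ orthogonal to that eigenvector has length at most $2\delta/\gamma$.

\subsection{The maximum gap at a random frequency}

The idea is that the phases of different sample points behave like independent random phases. The term $\mu_u\mu_u^T$ in \eqref{eq:hessian} is then pure noise, and it dominates the matrix.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
\emph{The sample.} We may assume $N>n$, since otherwise $B$ is singular. With high probability the following hold. By Hoeffding's inequality, $|x_a^Tx_{a'}|\le n^{2/3}$ for all $a\ne a'$. By \eqref{eq:cov} with $h=(1,x)$, we have $\|B\|^2\le\|\hE xx^T\|\le C\log n$, and also $B^2\succeq I/2$ if $N\ge Cn\log n$. Fix such a sample with $B$ nonsingular and put $y_a=B^{-1}(x_a-\bar x)$. Then
\[
\sum_ay_ay_a^T=NI,\qquad \|y_a\|^2\le\min\{N,\;Cn\log n\}.
\]
The bound $N$ follows from the identity, and when $N\ge Cn\log n$ we have $\|y_a\|^2\le8n$.

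Let $\zeta_a=e^{iu^Tx_a}$ and
\[
S_0=N^{-1/2}\sum_a\zeta_a,\qquad S_1=N^{-1/2}\sum_a\zeta_ay_a,\qquad S_2=N^{-1/2}\sum_a\zeta_ay_ay_a^T .
\]
As a nonzero analytic function of $u$, the sum $S_0$ is almost surely nonzero. Translating the points does not change their reweighted covariance, so $\hat\Sigma_u=S_1S_1^T/S_0^2-S_2/S_0$. We claim that, with probability $1-O(n^{-10})$ over $u$,
\begin{equation}\label{eq:sums}
|S_0|,\ \|S_1\|_\infty,\ \|BS_1\|_\infty\le n^{0.01},\qquad
\|S_2\|,\ |S_1^*S_1-n|,\ |S_1^TS_1|\le n^{0.51}.
\end{equation}

\emph{Independent phases.} Fix $p=2000$, and suppose for now that the $\zeta_a$ are independent and uniform on the unit circle. By \eqref{eq:chaos}, $S_0$ and every coordinate of $S_1$ and $BS_1$ have $L_p$ norm $O(\sqrt{\log n})$. The matrix $\Pi=(y_a^Ty_{a'}/N)$ is an orthogonal projection of rank $n$, so $\tr\Pi=\|\Pi\|_F^2=n$. Hence
\[
S_1^*S_1-n=\sum_{a\ne a'}\Pi_{aa'}\bar\zeta_a\zeta_{a'}\qquad\text{and}\qquad
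S_1^TS_1=\sum_a\Pi_{aa}\zeta_a^2+\sum_{a\ne a'}\Pi_{aa'}\zeta_a\zeta_{a'}
\]
have $L_p$ norm $O(\sqrt n)$, again by \eqref{eq:chaos}. Fact~\ref{fact:matrix} gives $\|S_2\|_{L_p}\le C\log n\cdot\max_a\|y_a\|$, because $\|y_a\|^2/\sqrt N\le\|y_a\|$. Thus $\E\tr(S_2S_2^*)^{p/2}\le n(C\sqrt n\log^2n)^p$.

\emph{The actual phases.} Each of these $p$th moments, including the trace, is the expectation of a sum of $n^{O(1)}$ monomials $\prod_a\zeta_a^{\nu_a}$. The coefficients have size $n^{O(1)}$, and the $\nu_a$ are integers with $\sum_a|\nu_a|\le2p$. For independent phases, a monomial with $\nu\neq0$ has mean zero. For such $\nu$ we have $\|\sum_a\nu_ax_a\|^2\ge n-4p^2n^{2/3}\ge n/2$, so for the actual phases
\[
\E_u\prod_a\zeta_a^{\nu_a}=\exp\Big(-\frac{\sigma^2}2\Big\|\sum_a\nu_ax_a\Big\|^2\Big)\le e^{-\sigma^2n/4}\le e^{-c\log^3n}.
\]
(With the phases $e^{iu^TB^{-1}x_a}$ the exponent shrinks by a factor of at most $C\log n$, and the last bound still holds.) So each moment changes by $o(1)$. By Markov's inequality, each of the $2n+4$ scalar bounds in \eqref{eq:sums} fails with probability at most $n^{-19+o(1)}$. This proves the claim. By a union bound, \eqref{eq:sums} holds for all $n^2$ draws with high probability.

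\emph{The split.} Multiplying all the $\zeta_a$ by a common phase changes neither $\hat\Sigma_u$ nor \eqref{eq:sums}, so assume $S_0>0$. Write $S_1=\sqrt{n/2}\,(r_1+ir_2)$ with $r_1,r_2$ real. By \eqref{eq:sums}, the pair $r_1,r_2$ is within $O(n^{-0.49})$ of an orthonormal pair, and
\[
\Big\|\frac{2S_0^2}{n}\re\hat\Sigma_u-(r_1r_1^T-r_2r_2^T)\Big\|\le\frac{2S_0\|S_2\|}{n}\le2n^{-0.48}.
\]
By Fact~\ref{fact:pert}, the rescaled matrix has one eigenvalue $1+o(1)$, one eigenvalue $-1+o(1)$, and $n-2$ eigenvalues $o(1)$. Its largest gap therefore cuts off a single eigenvector $b$, which is within $O(n^{-0.48})$ of $\pm r_1$ or $\pm r_2$. (Before rescaling this gap exceeds $n^{0.9}$, so it is far from small.) The algorithm outputs $b$, or $Bb$ in the variant. By \eqref{eq:sums} and $\|B\|^2\le C\log n$, all coordinates of both vectors are at most $n^{-0.4}$ in absolute value.
\end{proof}

\subsection{Finding aimed directions}

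We return to the general model, with the parameters \eqref{eq:param}. H\"older's inequality gives $1\le\E s_j^4\le m$, and hence $\Delta\le|\kappa_j|\le2\,\E s_j^4\le2m$. Let $K_j$ be the essential supremum of $|s_j|$. Independence gives $\sum_jK_j^2\le K^2n$, and $\E s_j^4\le K_j^2$. Consequently
\begin{equation}\label{eq:small}
\Delta\le2K^2,\qquad t\le2c_1,\qquad\eta\le8c_2\eps,\qquad m\eta\le4c_2\Delta .
\end{equation}

Put $W=B^{-1}A$, so that $y=Ws$ and $W^TW=(\hE ss^T)^{-1}$. By \eqref{eq:cov}, $\|\hE ss^T-I\|\le\eta$ with high probability. The orthogonal factor $Q$ in the polar decomposition of $W$ then satisfies
\begin{equation}\label{eq:white}
\|W-Q\|\le\eta,\qquad\text{and also}\qquad\|B\|\le2\|A\| .
\end{equation}
From now on we fix a first batch with this property. The vectors $q_j$ in \eqref{eq:aimed} are the columns of $Q$.

\begin{lemma}\label{lem:fit}
With high probability, the list returned by \textbf{Fit} contains a vector aimed at each $j$.
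\end{lemma}
\begin{proof}
Let $T=\sum_j\kappa_jq_j^{\otimes4}$. For a unit vector $v$,
\[
\E(v^Ty)^4=3\|W^Tv\|^4+\sum_j\kappa_j(w_j^Tv)^4=3+T(v,v,v,v)+O(m\eta).
\]
By \eqref{eq:chaos}, $\E|v^Ty|^5\le CM$. So truncation changes the mean by at most $CM/R$, and leaves a variable in $[0,R^4]$ with second moment at most $CR^3M$. By Bernstein's inequality, its empirical mean deviates by more than $\Delta/2000$ with probability at most
\[
2\exp\Big(-\frac{cN\Delta^2}{R^3M+R^4\Delta}\Big)\le2\exp\Big(-\frac{cN\Delta^5}{C_1^4M^4}\Big)\le2e^{-10n},
\]
where the last step uses $\Delta\le2K^2$. Thus, with high probability, $|f(v)-T(v,v,v,v)|\le\Delta/1000$ on all of $\cV$. In particular the true parameters $(q_j,\kappa_j)$ pass the test with room to spare, so a finite grid search finds a solution.

Let $T'=\sum_k\lambda_kv_k^{\otimes4}$ be any solution. The norm of a symmetric multilinear form on Euclidean space is attained with all arguments equal \citep{Banach}. Approximating a maximizer by a point of $\cV$ gives $\|T-T'\|\le3\Delta/1000+\frac48\|T-T'\|$, so $\|T-T'\|\le\Delta/100$. Now put $v_k$ in two of the four arguments:
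\[
\Big\|\lambda_kv_kv_k^T-\sum_j\kappa_j(q_j^Tv_k)^2q_jq_j^T\Big\|\le\Delta/100 .
\]
The first matrix has rank one and $|\lambda_k|\ge\Delta$. By Fact~\ref{fact:pert}, $v_k$ is aimed at some $j$ and lies within $0.03$ of $\pm q_j$. Since the $v_k$ are orthonormal, every $j$ occurs.
\end{proof}

The polynomial-time counterpart is needed only for Theorem~\ref{thm:main}(b), and is proved in the appendix.

\begin{lemma}\label{lem:contract}
If $\eps\le1/(K\sqrt n\log n)$, then with high probability the list of $O(n\log n)$ vectors returned by \textbf{Contract} contains a vector aimed at each $j$.
\end{lemma}

\subsection{Sample complexity and error analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a list $\cL$ as in Lemma~\ref{lem:fit} or Lemma~\ref{lem:contract}. It is independent of the batch used in Step 3. For $v\in\cL$ and $u=tv$, apply \eqref{eq:cov} with $\theta=e^{iu^Ty}$ and $h=(1,y)$, for which $L\le5K^2n$ and $V\le4$. With high probability, for all $v\in\cL$, the three expectations in \eqref{eq:hessian} are estimated to within $\eta$. They have norm $O(1)$, and the denominator satisfies
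\[
|\phi(u)|\ge1-\E(u^Ty)^2/2\ge1/2 .
\]
Hence $\|\hat\Sigma_u-\Sigma_u\|\le C\eta$. Write \eqref{eq:diag} as $WDW^T$ with $D$ diagonal. Since $\|D\|\le C$, we have $\|WDW^T-QDQ^T\|\le C\eta$. Therefore
\begin{equation}\label{eq:H}
\Big\|H_v-\sum_kh_kq_kq_k^T\Big\|\le\frac{C\eta}{t^2}\le\frac{\eps\Delta}{100},\qquad\text{where}\quad h_k=\frac2{t^2}\big(1+\re\psi_k''(t\,w_k^Tv)\big).
\end{equation}
By Fact~\ref{fact:pert}, every vector kept in Step 4 is within $0.12\eps$ of some $\pm q_k$.

Conversely, let $v\in\cL$ be aimed at $j$. Lemma~\ref{lem:taylor} and \eqref{eq:small} give
\[
|h_k-\kappa_k(q_k^Tv)^2|\le CMt+Cm\eta\le\Delta/50\qquad\text{for all }k .
\]
By \eqref{eq:aimed} and \eqref{eq:H}, the $j$th eigenvalue of $H_v$ has absolute value at least $0.47\Delta$, and the others at most $0.13\Delta$. So Step 4 keeps a vector within $0.12\eps$ of $\pm q_j$.

Two kept vectors have inner product at least $1/2$ in absolute value exactly when they are near the same $\pm q_j$. Step 5 therefore selects one vector $\hat q_j$ for each $j$. For the right sign $\xi_j$, \eqref{eq:white} gives
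\[
\|A^{(j)}-\xi_jB\hat q_j\|=\|B(w_j-\xi_j\hat q_j)\|\le2\|A\|(\eta+0.12\eps)\le\eps\|A\| .
\]
The algorithm uses $3N$ samples with \textbf{Fit} and $O(N\log n)$ with \textbf{Contract}. By \eqref{eq:param}, these are the stated bounds. The running time in (b) can be read off from the algorithms.
\end{proof}

\section{Conclusion}

The sample bound \eqref{eq:claimed} is achievable, with six fewer logarithmic factors, but Recursive FPCA does not achieve it. Our counterexample is asymptotic, so it says nothing about experiments in moderate dimension.

We have neither found nor ruled out another polynomial-time algorithm that uses $\tilde O(n)$ samples at constant or inverse polylogarithmic accuracy. The low-degree bound of \citet{AY} is evidence that none exists, and that the quadratic sample size in Theorem~\ref{thm:main}(b) is needed.

\section{Appendix}

Here we describe \textbf{Contract} and prove Lemma~\ref{lem:contract}. For independent copies $y,y'$, put $z=y+iy'=W\zeta$, where $\zeta=s+is'$. The $\zeta_k$ are independent, with $\E\zeta_k=\E\zeta_k^2=0$ and $\E\zeta_k^4=2\kappa_k$. So for a real symmetric matrix $X$,
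\[
\cT(X):=\tfrac12\re\E\big[(z^TXz)\,zz^T\big]=\sum_k\kappa_k(w_k^TXw_k)\,w_kw_k^T .
\]
Equip the real symmetric matrices with the Frobenius inner product. Then $\cT$ is self-adjoint, and so is its estimate from $N$ pairs $(y,y')$.

\alg{\textbf{Contract}
\begin{enumerate}
\item (Inverse) Form an estimate $\hat\cT$ from $N$ new pairs. Let $\cR$ have the same eigenvectors, with each eigenvalue $\lambda$ replaced by $1/\lambda$ if $|\lambda|\ge\Delta/2$ and by $0$ otherwise.
\item (Gaussian contraction) Perform $\lceil C_2\log n\rceil$ rounds. In each, form an estimate $\hat\cT'$ from $N$ new pairs, and draw $\lceil C_2n\rceil$ standard Gaussian elements $G$ of the space of symmetric matrices. For each $G$, add to the list a unit eigenvector of $\hat\cT'(\cR(G))$ for its largest eigenvalue.
\end{enumerate}}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Put $\ell=\sqrt{\log n}$, $\beta=\Delta/m\le2$ and $\delta=\eta K\sqrt n$. The hypothesis on $\eps$ gives $\eta\le\delta\le c_2\beta^3/\ell^2$.

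\emph{The inverse.} Define $\cT_0$ like $\cT$, with $Q$ in place of $W$. It has eigenvalue $\kappa_k$ on $q_kq_k^T$ and vanishes on the orthogonal complement of these matrices. Since $\|W\otimes W-Q\otimes Q\|\le3\eta$, we have $\|\cT-\cT_0\|\le Cm\eta$. Next apply \eqref{eq:cov} with $h=z\otimes z$. Here $L\le CK^4n^2$. Also $V=\sup_{\|X\|_F=1}\E|z^TXz|^2\le Cm$, by \eqref{eq:chaos} applied to the diagonal and off-diagonal parts of $\zeta^T(W^TXW)\zeta$. So with high probability
\[
\rho:=\|\hat\cT-\cT_0\|\le C(\sqrt m\,\delta+\delta^2+m\eta)\le Cm\delta<\Delta/4 .
\]
Fix such a $\hat\cT$. Then $\cR$ has rank $n$ and norm at most $2/\Delta$. On an eigenvector of $\hat\cT$ with eigenvalue $\lambda$, the operator $\kappa_k\cR-I$ multiplies by a number of size at most $(2/\Delta)|\lambda-\kappa_k|$. As $\|(\hat\cT-\kappa_kI)(q_kq_k^T)\|_F\le\rho$, the matrices $F_k=\kappa_k\cR(w_kw_k^T)$ satisfy
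\begin{equation}\label{eq:F}
\|F_k-q_kq_k^T\|_F\le2\rho/\Delta+Cm\eta/\Delta\le C\delta/\beta\le Cc_2/\ell^2 .
\end{equation}

\emph{The gap.} Let $X=\cR(G)$ and $d_k=\kappa_kw_k^TXw_k=\langle G,F_k\rangle$. Call $G$ \emph{good for $j$} if
\[
d_j\ge\max_{k\ne j}d_k+\frac1{2\ell},\qquad\max_k|d_k|\le C\ell,\qquad\|X\|_F\le\frac{C\sqrt n}{\Delta}.
\]
We show that this has probability at least $c/n$. The numbers $g_k=q_k^TGq_k$ are independent standard Gaussians. Choose $\tau$ with $\Pr(g_1>\tau)=1/n$, so that $0\le\tau\le\sqrt2\,\ell$. For $r\ge0$, the tail $\Pr(g_1>r)$ is within constant factors of $e^{-r^2/2}/(1+r)$. Hence
\[
\Pr\big(g_j>\tau+1/\ell\ \text{ and }\ g_k\le\tau\text{ for all }k\ne j\big)\ge c/n .
\]
Three events remain to be excluded: $\max_k|d_k-g_k|>1/(4\ell)$, $\max_k|g_k|>C\ell$, and $\|X\|_F>C\sqrt n/\Delta$. By \eqref{eq:F}, $d_k-g_k$ is a centered Gaussian with standard deviation at most $Cc_2/\ell^2$. Also, $\|X\|_F$ is at most $2/\Delta$ times the length of a standard Gaussian vector in $\R^n$. For $c_2$ small and $C$ large in the last two events, all three probabilities are below any prescribed power of $1/n$. This proves the bound $c/n$.

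\emph{The noise.} Fix a good $G$; the estimate $\hat\cT'$ is independent of it. Put $X'=W^TXW$ and $f=z^TXz=\zeta^TX'\zeta$. We have $|X'_{kk}|=|d_k/\kappa_k|\le C\ell/\Delta$ and $\|\zeta_k^2\|_{L_4}^2\le CK_k^2\sqrt m$. Fact~\ref{fact:mart} for the diagonal terms and \eqref{eq:chaos} for the rest give
\[
\|f\|_{L_4}^2\le\frac{C\ell^2\sqrt m}{\Delta^2}\sum_kK_k^2+Cm\|X'\|_F^2\le\frac{CK^2nm\ell^2}{\Delta^2}.
\]
For $Z=fzz^T$, Cauchy--Schwarz and \eqref{eq:chaos} give $\|\E ZZ^*\|\le CK^2n\sqrt m\,\|f\|_{L_4}^2$. The largest norm among $N$ copies of $Z$ has $L_4$ norm at most $CK^2nN^{1/4}\|f\|_{L_4}$. By Fact~\ref{fact:matrix} with $p=4$ and the choice of $N$,
\[
\|\hat\cT'(X)-\cT(X)\|_{L_4}\le C\eta\big(m^{1/4}+\sqrt{\delta\ell}\,\big)\|f\|_{L_4}\le C\delta\ell/\beta .
\]
Moreover, $\cT(X)=\sum_kd_kw_kw_k^T$ is within $C\eta\ell$ of $\sum_kd_kq_kq_k^T$. So with probability at least $1/2$,
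\[
\Big\|\hat\cT'(X)-\sum_kd_kq_kq_k^T\Big\|\le\frac{C\delta\ell}{\beta}\le\frac{\beta}{200\ell}.
\]
In that case Fact~\ref{fact:pert}, with $\gamma=1/(4\ell)$, puts the top eigenvector $v$ within $\beta/10$ of $\pm q_j$. Then $(q_j^Tv)^2\ge1/2$, and $|\kappa_k|(q_k^Tv)^2\le2m\beta^2/100\le\Delta/10$ for $k\ne j$. Thus $v$ is aimed at $j$.

A round contains a $G$ that is good for $j$ with probability at least $1/2$. Applying the last paragraph to the first such $G$, the round yields a vector aimed at $j$ with probability at least $1/4$. The rounds are independent given $\hat\cT$, and a union bound over $j$ finishes the proof.
\end{proof}

\end{document}
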